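\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\SN}{{\mathbb S}^{N-1}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\Cy}{{\mathcal C}}
\newcommand{\e}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Local asymptotics via a first order equation]{Local asymptotics
of solutions to singular elliptic equations via a first order equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof, without blow-up analysis, of the
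theorem of Felli, Ferrero and Terracini on the leading term of solutions
to Schr\"odinger equations with singular electromagnetic potentials. The
original statement needs a correction: its $C^{1,\tau}$ convergence fails
without a scale invariant bound on the perturbation, and we prove it
under such a bound. For non-real perturbations, we use a condition on the
imaginary part to exclude vanishing of infinite order.
\end{abstract}

\maketitle

\section{Introduction and main results}

Near a singularity of inverse square type, a finite energy solution of a
perturbed elliptic equation is expected to resemble a homogeneous solution
of the unperturbed one. Felli, Ferrero and Terracini established this in
\cite{FFT} for the operators
\[
\mathcal L_{\A,a}=\Big(-i\nabla+\frac{\A(x/|x|)}{|x|}\Big)^{\!2}
-\frac{a(x/|x|)}{|x|^2}.
\]
In \cite[Theorem 1.1]{note} they went on to the equation
\begin{equation}\label{eq:u}
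\mathcal L_{\A,a}u=h(x)u+g(x,|u|^2)u\qquad\text{in }\Omega,
\end{equation}
with integral conditions on $h$ and a nonlinearity which may be critical.
(We always refer to the arXiv version of \cite{note}.)

Their proof starts from higher integrability of $u$ at the origin and shows
that Almgren's frequency function \cite{almgren,GL} has a limit. A blow-up
analysis identifies this limit, and an argument by contradiction shows that
the leading coefficient is not zero. Several steps are imported from
\cite{FFT,FFT2}. Monotonicity and blow-up are also the tools of the later
paper \cite{FF}, which treats a borderline Hardy potential in cylindrical
variables. We know of no other proof of the theorem.

This note has three aims:
\begin{itemize}
\item[-] to derive the exponent, the profile and the formula for its
coefficients from a single first order equation;
\item[-] to reduce the monotonicity argument to one Gronwall inequality,
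needed only to exclude vanishing of infinite order;
\item[-] to correct the statement where it cannot hold as printed.
\end{itemize}

We begin with the hypotheses of \cite{note}. Let $\Omega\subset\R^N$,
$N\geq3$, be a bounded domain containing $B_{\overline R}=\{|x|<\overline R\}$.
(Without connectedness, $u$ could vanish on the component of the origin.)
Put $\kappa=\frac{N-2}2$ and $2^*=\frac{2N}{N-2}$, and let
$\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of
$L_{\A,a}=(-i\nabla_{\SN}+\A)^2-a$ on the sphere. The angular coefficients
satisfy
\begin{equation}\label{A}\tag{A}
\A\in C^1(\SN,\R^N),\qquad \A(\theta)\cdot\theta=0,\qquad
a\in L^\infty(\SN,\R),\qquad \mu_1>-\kappa^2.
\end{equation}
The real functions $g$ and $G(x,s)=\frac12\int_0^sg(x,t)\,dt$ satisfy
\begin{equation}\label{G}\tag{G}
\begin{gathered}
g\in C^0(\Omega\times[0,\infty)),\qquad G\in C^1(\Omega\times[0,\infty)),\\
|g(x,s)s|+|x\cdot\nabla_xG(x,s)|\leq C_g\big(s+s^{2^*/2}\big).
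\end{gathered}
\end{equation}
The size of a potential $V$ is measured through
\begin{gather*}
q_r(w)=\int_{B_r}\Big[\Big|\nabla w+i\frac{\A(x/|x|)}{|x|}w\Big|^2
-\frac{a(x/|x|)}{|x|^2}|w|^2\Big]dx,\\
\eta[V](r)=\sup_{w\in H^1(B_r,\C)\setminus\{0\}}
\frac{\int_{B_r}|V||w|^2\,dx}{q_r(w)+\frac\kappa r\int_{\partial B_r}|w|^2\,dS}.
\end{gather*}
Write $\eta_0=\eta[h]$ and $\eta_1=\eta[\Re(x\cdot\nabla h)]$. We assume
\begin{equation}\label{H}\tag{H}
h\in (L^\infty_{\rm loc}\cap W^{1,1}_{\rm loc})(\Omega\setminus\{0\},\C),\quad
\lim_{r\to0^+}\eta_0(r)=0,\quad
\frac{\eta_0(r)+\eta_1(r)}r\in L^1(0,\overline R).
\end{equation}
The remaining hypothesis of \cite{note},
\begin{equation}\label{H'}\tag{H$'$}
\frac1r\int_0^r\frac{\eta_0(s)+\eta_1(s)}s\,ds\in L^1(0,\overline R),
\end{equation}
will be used only in Corollary \ref{c:full}. The frequency of a solution $u$ is
\[
\mathcal N(r)=r\,\frac{q_r(u)-\int_{B_r}\big(\Re h+g(x,|u|^2)\big)|u|^2\,dx}
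{\int_{\partial B_r}|u|^2\,dS}.
\]

We need three more definitions. We say that $u$ has \emph{finite order} if
$|x|^{-m}u\notin L^2(B_{\overline R})$ for some $m$. We set
$\eta_2=\eta\big[|x|^2(\Im h)^2\big]$, which is zero for real $h$. Finally,
we write $h\in X_p$ if
\[
\limsup_{\lambda\to0^+}\|\lambda^2h(\lambda\,\cdot)\|_{L^p(B_2\setminus B_{1/2})}<\infty.
\]

\begin{Theorem}\label{t:main}
Assume \eqref{A}, \eqref{G}, \eqref{H}, and let $u\not\equiv0$ be a weak
$H^1(\Omega,\C)$-solution of \eqref{eq:u}.
\begin{itemize}
\item[\rm(i)] If $h$ is real, or more generally if $\eta_2(r)/r$ is
integrable near $0$, then $u$ has finite order.
\item[\rm(ii)] Whenever $u$ has finite order, there is $k_0\geq1$ such that
\begin{equation}\label{eq:gamma}
\gamma:=\lim_{r\to0^+}\mathcal N(r)=-\kappa+\sqrt{\kappa^2+\mu_{k_0}},
\end{equation}
and there is $\psi\neq0$ in $\ker(L_{\A,a}-\mu_{k_0})$ such that, as
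$\lambda\to0^+$,
\begin{equation}\label{eq:sob}
\lambda^{-\gamma}u(\lambda\theta)\to\psi(\theta)\ \text{ in }L^2(\SN),\qquad
\lambda^{-\gamma}u(\lambda x)\to|x|^\gamma\psi\big(\tfrac x{|x|}\big)\ \text{ in }H^1(B_1).
\end{equation}
In any $L^2$-orthonormal basis $\{\psi_i\}$ of this eigenspace,
$\psi=\sum_i\beta_i\psi_i$ with
\begin{multline}\label{eq:beta}
\beta_i=\int_{\SN}\bigg[\frac{u(R\theta)}{R^\gamma}
+\int_0^R\frac{\big(h(s\theta)+g(s\theta,|u(s\theta)|^2)\big)u(s\theta)}{2\gamma+N-2}\\
\times\Big(s^{1-\gamma}-\frac{s^{\gamma+N-1}}{R^{2\gamma+N-2}}\Big)ds\bigg]
\overline{\psi_i(\theta)}\,dS(\theta)
\end{multline}
for every $R>0$ with $\overline B_R\subset\Omega$. The integral converges
absolutely.
\item[\rm(iii)] If $u$ has finite order and $h\in X_p$ with $N<p<\infty$,
then for $0<\tau<1-\frac Np$
\begin{equation}\label{eq:holder}
\begin{aligned}
\lambda^{-\gamma}u(\lambda\theta)&\to\psi(\theta)&&\text{in }C^{1,\tau}(\SN,\C),\\
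\lambda^{1-\gamma}\nabla u(\lambda\theta)&\to\gamma\psi(\theta)\theta+\nabla_{\SN}\psi(\theta)
&&\text{in }C^{0,\tau}(\SN,\C^N).
\end{aligned}
\end{equation}
\end{itemize}
\end{Theorem}

Theorem 1.1 of \cite{note} asserts \eqref{eq:gamma}, \eqref{eq:beta} and
\eqref{eq:holder}, with $\psi\neq0$ and for all $\tau\in(0,1)$, under
\eqref{A}, \eqref{G}, \eqref{H}, \eqref{H'}. One additional bound gives
that whole statement, complex $h$ included.

\begin{Corollary}\label{c:full}
Under the assumptions of Theorem \ref{t:main}, suppose that \eqref{H'} holds
and that $h\in X_p$ for all $p<\infty$, as happens when $h=O(|x|^{-2})$. Then
\eqref{eq:gamma}--\eqref{eq:holder} hold, with $\psi\neq0$ and for all
$\tau\in(0,1)$.
\end{Corollary}

The additional bound cannot be dropped. The case $p=N$ of the next result is
a counterexample to \cite[Theorem 1.1]{note} as printed. The cases $p>N$ show
that the range of $\tau$ in (iii) is optimal up to the endpoint.

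\begin{Proposition}\label{p:ex}
Let $N\leq p<\infty$, $\Omega=B_1$, $\A=0$, $a=0$, $g=0$. There are a real
$h\in X_p$ satisfying \eqref{H} and \eqref{H'} and a positive Lipschitz
solution of \eqref{eq:u} for which both limits in \eqref{eq:holder} fail for
every $\tau\in(1-\frac Np,1)$.
\end{Proposition}

One point is left open. For non-real $h$, we do not know whether \eqref{H}
and \eqref{H'} alone force finite order. The proof in \cite{note} does not
settle this either. Indeed
\[
\Re\big(hu\,x\cdot\nabla\overline u\big)=\tfrac12(\Re h)\,x\cdot\nabla|u|^2
-(\Im h)\,\Im\big(u\,x\cdot\nabla\overline u\big),
\]
and the last term is missing from the Pohozaev identity
\cite[Proposition 2.1]{note}. The function $\eta_2$ serves to control this
term. For purely imaginary $h$ one has $\eta_1=0$, so the question is one of
strong unique continuation for potentials which are merely form-bounded;
compare \cite{KS}.

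Let us describe the proof. In cylindrical variables \eqref{eq:u} reads
$-v''+P^2v=Wv$, with $P$ positive and self-adjoint. Testing against the
decaying solutions of the free equation gives $v'+Pv=\rho$, where the size of
$\rho$ relative to $v$ is integrable. Comparing high and low modes shows that
one eigenspace of $P$ dominates. The rescaled component $y$ of $v$ in that
eigenspace satisfies $\|y'\|\leq C\e\|y\|$ with $\e\in L^1$. Hence $y$ has a
nonzero limit, and integrating $y'$ gives \eqref{eq:beta}. No higher
integrability at the origin is needed, and there are no blow-up limits to
classify. From the literature we use only Hardy's and Sobolev's inequalities,
interior $L^q$ estimates, and unique continuation for bounded coefficients.

Several ideas are borrowed. Cylindrical variables were applied to this type
of problem in \cite{FF}. The study of decay through first order differential
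inequalities in Hilbert space is classical \cite{CL,AN,KM}. The comparison of
modes is an invariant cone argument in the spirit of Merle and Zaag \cite{MZ};
see also \cite{GGH}. Lemma \ref{l:finite} is a variant of Almgren's
computation, in which we treat the critical term by the endpoint case of a
device from \cite[Lemma 5.6]{FFT2}.

\section{Proof of Theorem \ref{t:main}}

Regularity away from the origin comes from the standard argument of Brezis
and Kato \cite{BK}, which we recall in the uniform version needed for (iii).

\begin{Lemma}\label{l:reg}
Let $\mathcal O\subset\R^N$ be bounded and open, and $N<p<\infty$. Suppose that
$w_n\to w$ in $H^1(\mathcal O)$, $\Delta w_n\in L^1_{\rm loc}$, and
\[
|\Delta w_n|\leq K|\nabla w_n|+c_n|w_n|,\qquad c_n=V_n+K|w_n|^{2^*-2},
\]
with $K$ constant and $V_n\geq0$ bounded in $L^p(\mathcal O)$. Then $\{w_n\}$
is bounded in $W^{2,q}_{\rm loc}(\mathcal O)$ for $q<p$, and $w_n\to w$ in
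$C^{1,\tau}_{\rm loc}(\mathcal O)$ for $0<\tau<1-\frac Np$.
\end{Lemma}

\begin{pf}
Let $b\geq0$, let $\chi$ be a cut-off function, and put
$m=\min\{1+|w_n|,\ell\}$. Then $\nabla m\cdot\nabla|w_n|\geq0$ and
$|w_n||\nabla m|\leq m|\nabla w_n|$. Testing $\Delta w_n$ with
$\chi^2m^{2b}\overline w_n$ and using the inequalities of Young, H\"older and
Sobolev, we get
\[
\|\chi m^bw_n\|_{L^{2^*}}^2\leq C\int(\chi^2+|\nabla\chi|^2)m^{2b}|w_n|^2
+C\|c_n\|_{L^{N/2}(\operatorname{supp}\chi)}\|\chi m^bw_n\|_{L^{2^*}}^2
\]
with $C=C(N,K,b)$. Since $w_n$ converges in $L^{2^*}_{\rm loc}$, the last term
can be absorbed, uniformly in $n$, if $\chi$ has small support. Letting
$\ell\to\infty$, we see that a bound in $L^{2(b+1)}_{\rm loc}$ implies one in
$L^{2^*(b+1)}_{\rm loc}$. So $w_n$ is bounded in $L^q_{\rm loc}$ for all
$q<\infty$, and $c_nw_n$ for all $q<p$.

For $1<q<\infty$, local $L^q$ bounds on a function and its Laplacian give a
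local $W^{2,q}$ bound \cite[Theorem 9.11]{GT}. Starting from $q=2$ and
alternating this with Sobolev's embedding, we reach any $q<p$. Compact
embedding gives the convergence.
\end{pf}

Applied to a constant sequence, the lemma shows that
$u\in(H^2_{\rm loc}\cap C^1)(\Omega\setminus\{0\})$. This makes all the
functions of $t$ differentiated below locally absolutely continuous.

Write $x=r\theta$ with $r=e^{-t}$, and let $\Cy_t=(t,\infty)\times\SN$. A prime
denotes $\partial_t$, while $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to
$L^2(\SN,\C)$. We abbreviate $\eta_j(e^{-t})$ to $\eta_j$. Constants may depend
on $u$ but not on $t$. By \eqref{A}, the operator $P=(L_{\A,a}+\kappa^2)^{1/2}$
has domain $H^1(\SN)$ and eigenvalues $\sigma_k=\sqrt{\kappa^2+\mu_k}>0$ tending
to infinity. Equation \eqref{eq:u} becomes
\begin{equation}\label{eq:v}
-v''+P^2v=Wv,\qquad v(t,\theta)=r^\kappa u(x),\qquad W=r^2\big(h+g(x,|u|^2)\big).
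\end{equation}
Set
\[
Q_t(w_1,w_2)=\int_t^\infty\big(\langle w_1',w_2'\rangle+\langle Pw_1,Pw_2\rangle\big)ds,
\qquad Q_t(w)=Q_t(w,w).
\]
By Hardy's inequality, $w\mapsto\widetilde w=r^\kappa w$ is an isomorphism of
$H^1(B_{e^{-t}})$ onto $H^1(\Cy_t)$. Changing variables, we find
\begin{equation}\label{eq:change}
q_r(w)+\frac\kappa r\int_{\partial B_r}|w|^2\,dS=Q_t(\widetilde w),\qquad
\int_{B_r}|V||w|^2\,dx=\int_{\Cy_t}|x|^2|V||\widetilde w|^2.
\end{equation}
By \eqref{A}, Sobolev's inequality and translation invariance,
\begin{equation}\label{eq:sobolev}
\|w\|_{H^1(\Cy_t)}^2+\|w\|_{L^{2^*}(\Cy_t)}^2\leq CQ_t(w).
\end{equation}
We shall work with
\[
Q(t)=Q_t(v),\qquad H(t)=\|v(t)\|^2,\qquad D(t)=-\tfrac12H'(t)=-\Re\langle v'(t),v(t)\rangle.
\]
The first step is to show that the whole of $W$, nonlinear part included, has
an integrable form bound.

\begin{Lemma}\label{l:eps}
There are $T_0$ and $\e\in L^1(T_0,\infty)$, with $0\leq\e\leq\frac14$ and
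$\e(t)\to0$ as $t\to\infty$, such that for $t\geq T_0$ and $w\in H^1(\Cy_t)$
\begin{gather}
\int_{\Cy_t}|W||w|^2\leq\e(t)\,Q_t(w),\label{eq:form}\\
|D-Q|\leq\e Q.\label{eq:DQ}
\end{gather}
\end{Lemma}

\begin{pf}
By \eqref{G}, $r^2|g|\leq C_g(r^2+|v|^{2^*-2})$. So \eqref{eq:change},
\eqref{eq:sobolev} and H\"older's inequality give \eqref{eq:form} with
\begin{equation}\label{eq:eps}
\e=\eta_0+C\big(e^{-2t}+Q^{2/(N-2)}\big).
\end{equation}
This tends to $0$, and we choose $T_0$ so that $\e\leq\frac14$ on
$[T_0,\infty)$. Whenever $\overline B_{e^{-t}}\subset\Omega$, equation
\eqref{eq:v} gives
\begin{equation}\label{eq:green}
Q_t(v,w)=-\langle v'(t),w(t)\rangle+\int_{\Cy_t}Wv\overline w,\qquad w\in H^1(\Cy_t),
\end{equation}
first for $w$ with bounded support, and then by density and \eqref{eq:form}.
Taking $w=v$ proves \eqref{eq:DQ}. It follows that
\[
-Q'=\|v'\|^2+\|Pv\|^2\geq2\sigma_1\|v'\|\|v\|\geq2\sigma_1D\geq\sigma_1Q.
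\]
Thus $Q$ decays exponentially, and $\e$ is integrable by \eqref{H}.
\end{pf}

\noindent A second choice of test function produces the first order equation.

\begin{Lemma}\label{l:first}
Let $\rho=v'+Pv$. If $\overline B_{e^{-t}}\subset\Omega$ and $\phi\in H^1(\SN)$, then
\begin{equation}\label{eq:rho}
\langle\rho(t),\phi\rangle=\int_t^\infty\big\langle W(s)v(s),e^{-(s-t)P}\phi\big\rangle\,ds.
\end{equation}
For $t\geq T_0$ we have $H>0$ and
\begin{equation}\label{eq:first}
|\langle\rho,\phi\rangle|\leq\e\,Q^{1/2}\|P^{1/2}\phi\|,\qquad
\tfrac12Q\leq\|P^{1/2}v\|^2\leq Q.
\end{equation}
\end{Lemma}

\begin{pf}
Let $w(s)=e^{-(s-t)P}\phi$. Expanding in eigenfunctions and integrating by
parts, we get $Q_t(w)=\|P^{1/2}\phi\|^2$ and $Q_t(v,w)=\langle Pv(t),\phi\rangle$.
So \eqref{eq:green} becomes \eqref{eq:rho}. The bound on $\rho$ then follows
from \eqref{eq:form} and the Cauchy--Schwarz inequality.

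Now take $\phi=v(t)$. Then $\|P^{1/2}v\|^2=Q_t(v,w)\leq Q^{1/2}\|P^{1/2}v\|$,
which is the upper bound in \eqref{eq:first}. The lower bound follows from
\[
\|P^{1/2}v\|^2=D+\Re\langle\rho,v\rangle\geq(1-2\e)Q.
\]

If $H(t)=0$, then $Q(t)=0$, so $u$ vanishes near the origin. But
$|\Delta u|\leq C(|\nabla u|+|u|)$ locally in the connected set
$\Omega\setminus\{0\}$, and an $H^2_{\rm loc}$ function with this property
which vanishes on an open set is zero \cite[Theorem 17.2.6]{Ho}. This
contradicts $u\not\equiv0$.
\end{pf}

Put $\nu=D/H=-(\log\|v\|)'$. From \eqref{eq:change}, \eqref{eq:green} with
$w=v$, \eqref{eq:DQ} and \eqref{eq:first}, we have for $t\geq T_0$
\begin{equation}\label{eq:nu}
\mathcal N(e^{-t})=\nu(t)-\kappa,\qquad \sigma_1H\leq Q\leq2D=2\nu H.
\end{equation}
Since $\int_{T_0}^\infty e^{2\xi t}H\,dt=\int_{|x|<e^{-T_0}}|x|^{-2\xi-2}|u|^2\,dx$,
the solution has finite order exactly when
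\[
\sigma:=\sup\big\{\xi\in\R:\ e^{2\xi t}H\in L^1(T_0,\infty)\big\}\in[0,\infty]
\]
is finite. The next lemma is the only place where $\nabla h$, $\nabla_xG$ and
$\eta_2$ play a role.

\begin{Lemma}\label{l:finite}
If $\eta_2(r)/r$ is integrable near $0$, then $\sigma<\infty$.
\end{Lemma}

\begin{pf}
Put $U=\Im W$, $z=v'+\nu v$ and $J(t)=\int_t^\infty\|z\|^2\,ds$. Then
$\|z\|^2=\|v'\|^2-\nu^2H$, so $J\leq Q$. The function
$F=r^N\big(\Re h\,|u|^2+2G(x,|u|^2)\big)$ satisfies $F'=\Re W\,(|v|^2)'+Z$, where
\[
Z=r^N\big[(N-2)g|u|^2-2NG-2x\cdot\nabla_xG-\Re(2h+x\cdot\nabla h)|u|^2\big].
\]
By \eqref{G}, \eqref{eq:sobolev} and \eqref{eq:eps},
\[
\big|F-\Re W\,|v|^2\big|\leq C\big(r^2|v|^2+|v|^{2^*}\big),\qquad
\int_{\Cy_t}|Z|\leq C(\e+\eta_1)Q.
\]
Consider the energy $E=\|v'\|^2-\|Pv\|^2+\int_{\SN}F$. Equation \eqref{eq:v}
and the identity $\Re\langle iUv,v\rangle=0$ give
\begin{align*}
E'&=-2\Re\langle iUv,z\rangle+\int_{\SN}Z,\\
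D'&=-2\|v'\|^2+E+\int_{\SN}\big(\Re W\,|v|^2-F\big).
\end{align*}
Since $E$ is integrable, it tends to $0$ along some sequence $t_n\to\infty$. Hence
\[
|E(t)|\leq\int_t^\infty|E'|\,ds\leq2(\eta_2QJ)^{1/2}+C(\e+\eta_1)Q.
\]
To bound the critical term in $D'$, let $I(t)=\int_{\Cy_t}|v|^{2^*}>0$. By
\eqref{eq:sobolev},
\[
\int_{\SN}|v|^{2^*}=-I'=\tfrac N2\,I^{2/2^*}\big|(I^{2/N})'\big|\leq CQ\,\big|(I^{2/N})'\big|,
\]
and $(I^{2/N})'$ is integrable because $I$ decreases to $0$. Altogether,
\[
H\nu'=D'+2\nu^2H\leq-2\|z\|^2+2(\eta_2QJ)^{1/2}+\omega Q,
\]
where $\omega=C\big(\e+\eta_1+|(I^{2/N})'|\big)$ is integrable.

For real $h$ this already gives $\nu'\leq2\omega\nu$. In general we use
$M=\nu-J/(4H)$, which lies between $\nu/2$ and $\nu$ by \eqref{eq:nu}. Young's
inequality and \eqref{eq:nu} give
\[
HM'=H\nu'+\tfrac14\|z\|^2-\tfrac12\nu J\leq\frac{2\eta_2Q}{\nu}+\omega Q
\leq4H(\eta_2+\omega M).
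\]
By Gronwall's lemma $M$, and therefore $\nu$, is bounded for large $t$. Thus
$H\geq ce^{-Ct}$ with $c>0$.
\end{pf}

\noindent We now read off the asymptotics from the first order equation.

\begin{Lemma}\label{l:cone}
Let $\sigma<\infty$, and let $\Pi$ be the orthogonal projection onto
$\ker(P-\sigma)$. Then $\|v-\Pi v\|=o(\|v\|)$ as $t\to\infty$. In particular
$\sigma=\sigma_{k_0}$ for some $k_0$.
\end{Lemma}

\begin{pf}
Fix $c>0$ and a real $\xi$ which is not an eigenvalue of $P$, so that
$d=\inf_k|\sigma_k-\xi|/\sigma_k>0$. Split $v=v_++v_-$ according to the
eigenvalues above and below $\xi$, and put
\[
\Phi=e^{2\xi t}\big(\|v_+\|^2-c\|v_-\|^2\big).
\]
By \eqref{eq:first},
\[
\tfrac12e^{-2\xi t}\Phi'=\Re\big\langle\rho-(P-\xi)v,\,v_+-cv_-\big\rangle
\leq\Big(\e\max\{1,c\}-\frac d2\min\{1,c\}\Big)Q.
\]
So there is $\delta>0$ such that $\Phi'\leq-\delta e^{2\xi t}H$ for large $t$.

If $\xi>\sigma$, integration gives $\Phi\to-\infty$, so
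$\|v_+\|^2<c\|v_-\|^2$ for large $t$. Since $c$ is arbitrary,
$\|v_+\|=o(\|v\|)$.

If $\xi<\sigma$, then $\Phi$ is integrable and eventually decreasing, hence
eventually nonnegative. Since $c$ is arbitrary, $\|v_-\|=o(\|v\|)$.

We conclude by taking one $\xi$ on each side of $\sigma$, with no eigenvalue
between them except possibly $\sigma$. Finally $\Pi\neq0$ because $H>0$.
\end{pf}

\begin{Lemma}\label{l:limit}
Let $\sigma<\infty$. Then $e^{\sigma t}v(t)$ converges in $L^2(\SN)$ to some
$\psi\neq0$ in $\ker(P-\sigma)$, and $Q=O(e^{-2\sigma t})$.
\end{Lemma}

\begin{pf}
Let $y=e^{\sigma t}\Pi v$, so that $y'=e^{\sigma t}\Pi\rho$. For large $t$,
Lemma \ref{l:cone} gives $\|y\|\leq e^{\sigma t}\|v\|\leq2\|y\|$. By
\eqref{eq:first} and \eqref{eq:nu},
\begin{equation}\label{eq:y}
\|y'\|\leq\e\,e^{\sigma t}(\sigma Q)^{1/2}\leq C\e\sqrt\nu\,\|y\|.
\end{equation}
We claim that $\nu$ is bounded. (Under the hypothesis of Lemma \ref{l:finite}
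this is already known.) By \eqref{eq:y},
\[
\int_{t-1}^{t}\nu\,ds=\log\frac{\|v(t-1)\|}{\|v(t)\|}
\leq C+\log\frac{\|y(t-1)\|}{\|y(t)\|}\leq C+C\Big(\int_{t-1}^{t}\nu\,ds\Big)^{1/2}.
\]
So the left-hand side is bounded, that is, $H(t-1)\leq CH(t)$. Since $Q$
decreases and $Q\leq2D=-H'$,
\[
\tfrac12D(t)\leq Q(t)\leq\int_{t-1}^tQ\,ds\leq H(t-1)\leq CH(t).
\]
This proves the claim.

Now \eqref{eq:y} reads $\|y'\|\leq C\e\|y\|$ with $\e\in L^1$. Therefore
$\log\|y\|$ has a finite limit, $y'$ is integrable, and $y$ converges to some
$\psi\neq0$. By Lemma \ref{l:cone}, $e^{\sigma t}v$ has the same limit, and
$Q\leq CH=O(e^{-2\sigma t})$.
\end{pf}

\begin{pfn}{Theorem \ref{t:main}}
Part (i) is Lemma \ref{l:finite}. For (ii), put $\gamma=\sigma-\kappa$. Lemma
\ref{l:limit} gives the first limit in \eqref{eq:sob}.

Let $w=v-e^{-\sigma t}\psi$. Since $-w''+P^2w=Wv$, testing with $w$ as in
\eqref{eq:green} gives
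\[
Q_t(w)=-\tfrac12(\|w\|^2)'+\Re\int_{\Cy_t}Wv\overline w
\leq-\tfrac12(\|w\|^2)'+\tfrac12\e^2Q+\tfrac12Q_t(w).
\]
We absorb the last term and integrate over $(t-1,t)$. As $Q_t(w)$ decreases in $t$,
\[
Q_t(w)\leq\|w(t-1)\|^2+\int_{t-1}^t\e^2Q\,ds=o(e^{-2\sigma t}).
\]
Let $u_\lambda=\lambda^{-\gamma}u(\lambda\,\cdot)$ and
$u_0=|x|^\gamma\psi(x/|x|)$. For $\lambda=e^{-t}$, the difference
$u_\lambda-u_0$ corresponds on $\Cy_0$ to $e^{\sigma t}w(\cdot+t)$. So the last
estimate is the second limit in \eqref{eq:sob}. It also gives
$e^{2\sigma t}Q\to\sigma\|\psi\|^2$, while $e^{2\sigma t}H\to\|\psi\|^2$. By
\eqref{eq:DQ} we get $\nu\to\sigma$, and \eqref{eq:gamma} follows from
\eqref{eq:nu}.

Next, let $T=-\log R$. By \eqref{eq:rho}, for $t\geq T$,
\[
\frac d{dt}\langle e^{\sigma t}v,\psi_i\rangle
=e^{2\sigma t}\int_t^\infty\!\!\int_{\SN}e^{-\sigma s}\,Wv\,\overline{\psi_i}\,dS\,ds.
\]
With absolute values inside the integral, the right-hand side is locally
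bounded, and for large $t$ it is at most
$\e\,e^{\sigma t}(\sigma Q)^{1/2}\leq C\e$ by \eqref{eq:form}. We may therefore
integrate over $(T,\infty)$ and apply Fubini's theorem:
\[
\langle\psi,\psi_i\rangle=e^{\sigma T}\langle v(T),\psi_i\rangle
+\int_T^\infty\frac{e^{\sigma s}-e^{2\sigma T-\sigma s}}{2\sigma}\,
\langle Wv,\psi_i\rangle\,ds.
\]
Since $2\sigma=2\gamma+N-2$, this is \eqref{eq:beta} in cylindrical variables.

For (iii), note that $u_\lambda\to u_0$ in $H^1(B_2)$, because
$u_\lambda(x)=2^\gamma u_{2\lambda}(x/2)$. By \eqref{eq:u} and \eqref{G},
\[
|\mathcal L_{\A,a}u_\lambda|\leq\big(\lambda^2|h(\lambda x)|+C_g\lambda^2
+C_g\lambda^{\sigma(2^*-2)}|u_\lambda|^{2^*-2}\big)|u_\lambda|.
\]
The coefficients of $\mathcal L_{\A,a}$ are bounded on
$B_2\setminus\overline B_{1/2}$, so Lemma \ref{l:reg} applies there along any
sequence $\lambda_n\to0^+$. Restricting $u_\lambda$ and $\nabla u_\lambda$ to
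$\SN$ gives \eqref{eq:holder}.
\end{pfn}

\begin{pfn}{Corollary \ref{c:full}}
It suffices to check the hypothesis of (i). Since $h\in X_{2N}$, the function
$U=r^2\Im h$ is bounded in $L^{2N}((s,s+1)\times\SN)$, uniformly for large $s$.
Applying the inequalities of H\"older and Sobolev on these sets and summing, we
get $\int_{\Cy_t}U^4|w|^2\leq CQ_t(w)$. As $U^2\leq t|U|+t^{-2}U^4$,
\[
\eta_2(e^{-t})\leq t\,\eta_0(e^{-t})+Ct^{-2}.
\]
By \eqref{H'} and Fubini's theorem, the right-hand side is integrable at infinity.
\end{pfn}

\section{Proof of Proposition \ref{p:ex}}

Fix $\theta_0\in\SN$ and $\chi\in C_c^\infty(B_1)$ with
$0\leq\chi\leq1=\chi(0)$. Let $\alpha=N/p\in(0,1]$, $r_n=4^{-n}$ and
$\delta_n=2^{-n^2}$, and define
\[
u(x)=1+\sum_{n\geq1}r_n\delta_n^{2-\alpha}\,
\chi\Big(\frac{x-r_n\theta_0}{r_n\delta_n}\Big),\qquad h=-\frac{\Delta u}u.
\]
The $n$-th term is supported in a ball $K_n$ of radius $r_n\delta_n$, and these
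balls lie in the disjoint annuli $\{r_n/2<|x|<3r_n/2\}$. On $K_n$ we have
$|\nabla^ju|\leq Cr_n^{1-j}\delta_n^{2-j-\alpha}$ for $j=1,2,3$. Hence $u\geq1$
is Lipschitz, $u$ and $h$ are smooth away from $0$, and
\[
|h|\leq Cr_n^{-1}\delta_n^{-\alpha},\qquad
|h|+|x||\nabla h|\leq Cr_n^{-1}\delta_n^{-2}\qquad\text{on }K_n.
\]
The first bound gives
$\|\lambda^2h(\lambda\,\cdot)\|_{L^p(B_2\setminus B_{1/2})}\leq C\lambda$, so
$h\in X_p$. The second bound and \eqref{eq:sobolev} give
\[
\eta_0(r)+\eta_1(r)\leq C\big\||h|+|x||\nabla h|\big\|_{L^{N/2}(B_r)}
\leq C\sum_{r_n<2r}r_n\leq Cr,
\]
so \eqref{H} and \eqref{H'} hold. Since $u$ is Lipschitz and
$h\in L^{N/2}(B_1)$, the equation $-\Delta u=hu$ holds weakly across the origin.

As $u(x)\to1$ when $x\to0$, parts (i) and (ii) of Theorem \ref{t:main} give
$\gamma=0$ and $\psi=1$. On the sphere, the function
\[
\theta\mapsto u(r_n\theta)=1+r_n\delta_n^{2-\alpha}\chi\big((\theta-\theta_0)/\delta_n\big)
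\]
has a critical point at $\theta_0$, and it drops by $r_n\delta_n^{2-\alpha}$ at
distance $\delta_n$ from $\theta_0$. By the mean value theorem, the
$C^{0,\tau}$ seminorm of its spherical gradient is at least
$c\,r_n\delta_n^{1-\alpha-\tau}$, which tends to infinity when $\tau>1-\alpha$.
This gradient is the tangential part of $r_n\nabla u(r_n\theta)$, so both limits
in \eqref{eq:holder} fail.\qed

\end{document}
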